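\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\bbD{\mathbb D}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\norm[1]{\|#1\|}
\newcommand\Bignorm[1]{\Bigl\|#1\Bigr\|}
\newcommand\innprod[1]{\langle#1\rangle}
\DeclareMathOperator*{\Ave}{Ave}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The stochastic approximation property]
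{The stochastic approximation property in Banach spaces of trivial type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B28; 60B11, 46B09}

\begin{abstract}
A Banach space has the stochastic approximation property if, for every Radon
probability measure on it, the identity is an almost everywhere limit of finite
rank operators. Fonf, Johnson, Pisier and Preiss proved that this is equivalent
to the approximation property for spaces of nontrivial type.

We show that the equivalence fails in general. In fact, every Banach space of
trivial type has a subspace with the stochastic approximation property and
without the compact approximation property. In our examples, the identity can
be approximated in $p$-th mean for every $p<1$, which is best possible.

We show also that the stochastic approximation property passes neither to duals
nor to preduals, even for reflexive spaces.
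\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider a Radon probability measure $\mu$ on a Banach space $X$. (Throughout,
the scalars are real, subspaces are closed, and operators are bounded and
linear.) There are at least two natural senses in which one may try to
approximate the identity on $X$ by operators of finite rank.

The classical one does not involve $\mu$. The space $X$ has the
\emph{approximation property} if for every compact $K\subset X$ and every
$\eps>0$ there is a finite rank operator $T:X\to X$ with
\begin{equation}\label{ap}
  \sup_{x\in K}\norm{Tx-x}<\eps.
\end{equation}
If $T$ is only required to be compact, we obtain the \emph{compact
approximation property}.

The other is to ask for finite rank operators $T_n:X\to X$ such that
\begin{equation}\label{sap}
  \norm{T_nx-x}\to0\qquad\text{for $\mu$-a.e.\ $x$}.
\end{equation}
No bound on $\norm{T_n}$ is imposed. If such operators exist for every $\mu$,
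then $X$ has the \emph{stochastic approximation property} \cite{FJPP}. For
separable $X$, this is by \cite{FJPP} equivalent to the existence, for every
$\mu$, of a \emph{stochastic basis} in the sense of Herer \cite{Herer}, i.e., a
biorthogonal system $(e_n,e_n^*)$ with $x=\sum_n e_n^*(x)e_n$ for $\mu$-a.e.\
$x$. (See \cite{Lasanen} for a discussion of these notions in connection with
statistical inverse problems.)

Since $\mu$ is concentrated on a countable union of compact sets, the
approximation property implies the stochastic one. The problem treated here is
whether the two are the same. The best result so far, to our knowledge, is the
following.

\begin{theorem}[Fonf, Johnson, Pisier and Preiss \cite{FJPP}]\label{TFJPP}
A Banach space of nontrivial type has the stochastic approximation property if
and only if it has the approximation property.
\end{theorem}

This leaves open the case of trivial type. (See Section~\ref{Stype} for the
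definition.) We show that the two properties then differ.

\begin{theorem}\label{Tmain}
Every Banach space $B$ of trivial type has a separable subspace $X$ that has
the stochastic approximation property but not the approximation property.
Moreover, $X$ fails the compact approximation property.
\end{theorem}

We may for example take $B=\ell^1$ or $B=c_0$. The choice
$B=\bigl(\bigoplus_N\ell^1_N\bigr)_{\ell^2}$ gives a reflexive example.
Together, the two theorems characterise nontrivial type.

\begin{corollary}\label{Ctype}
The following are equivalent for a Banach space $B$.
\begin{enumerate}
\item $B$ has nontrivial type.
\item Every subspace of $B$ with the stochastic approximation property has the
approximation property.
\end{enumerate}
\end{corollary}

Between \eqref{ap} and \eqref{sap} lies approximation in $p$-th mean. For our
spaces, the break occurs exactly at $p=1$.

\begin{theorem}\label{Tp}
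The space $X$ in Theorem~\ref{Tmain} can be chosen with the following
properties.
\begin{enumerate}
\item\label{tp<}
If\/ $0<p<1$ and $\mu$ is a Radon probability measure on $X$ with
$\int\norm x^p\,d\mu<\infty$, then there are finite rank projections $Q_j$ with
$Q_jQ_k=Q_{\min(j,k)}$ and $\int\norm{Q_jx-x}^p\,d\mu\to0$.
\item\label{tp1}
There is a Radon probability measure $\mu$ on the unit ball of $X$ such that
$\inf_T\int\norm{Tx-x}\,d\mu>0$, where $T$ ranges over all compact operators
on $X$.
\end{enumerate}
\end{theorem}

No counterexample can satisfy \ref{tp<} with $p=1$, since this would imply the
approximation property by Grothendieck's trace criterion
\cite[Theorem 1.e.4]{LTz}.

Grothendieck \cite{Grothendieck} proved that the approximation property passes
from $X^*$ to $X$, and thus in both directions when $X$ is reflexive. The
stochastic version behaves differently.

\begin{theorem}\label{Tdual}
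There is a separable reflexive Banach space $X$ such that $X$ has the
stochastic approximation property but $X^*$ does not.
\end{theorem}

The first space without the approximation property is due to Enflo
\cite{Enflo}, whose construction was simplified by Davie \cite{Davie}.
Szankowski \cite{Szankowski} found such subspaces of $\ell^q$ for $1\le q<2$,
and his method yields them in every space of trivial type. The point of
Theorem~\ref{Tmain} is thus to retain \eqref{sap} at the same time.

We use Enflo's method of comparing normalised traces on consecutive blocks, and
one of our two comparisons (Lemma~\ref{Llink1}) is a variant of Szankowski's
argument with mixed norms. The new ingredient is the other comparison
(Lemma~\ref{Llink2}), which exploits a contrast between two classical facts.
On the one hand, the span of $n$ Rademacher functions is badly complemented in
$L^1$. This forces an operator to have nearly the same trace on two consecutive
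blocks. On the other hand, Burkholder's weak type inequality
\cite{Burkholder66} can be read as saying that there is a \emph{random}
projection onto this span that is bounded in probability, uniformly in $n$.
This allows us to separate the same two blocks by a random operator.

Sections \ref{Snot} and \ref{Stype} contain notation and known results. The
random projection is studied in Section~\ref{Sproj}, and the space $X$ is
defined in Section~\ref{Scon}. We prove that $X$ has the stochastic
approximation property in Section~\ref{Ssap}, and complete the proofs of
Theorems \ref{Tmain} and~\ref{Tp} in Section~\ref{Sap}. Theorem~\ref{Tdual} is
proved in Section~\ref{Sdual}.

\section{Notations}\label{Snot}

$C$ denotes absolute constants, possibly different at each occurrence. We write
$[n]:=\{1,\dots,n\}$, and $\Ave$ denotes the arithmetic mean over a finite set.

For a finite set $\Omega$, the space $\bbR^\Omega$ has the standard basis
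$(e_u)_{u\in\Omega}$, the standard inner product $\innprod{\cdot,\cdot}$, and
the norms $\norm\cdot_1$ and $\norm\cdot_2$ defined by counting measure.

$\bbD_n:=\{-1,1\}^n$ is given the uniform probability measure. The Rademacher
and Walsh functions are $r_i(z):=z_i$ and $w_S:=\prod_{i\in S}r_i$,
$S\subseteq[n]$. For $\psi:\bbD_n\to\bbR$ we let $\hat\psi(S):=\E(\psi w_S)$.

Let $\Omega=\{0,1\}^t$ and $A\subseteq[t]$. For $h\in\bbR^\Omega$, define the
mixed norm
\begin{equation}\label{mixed}
  \norm h_A:=\Biggl(\sum_{v\in\{0,1\}^A}
  \biggl(\sum_{u\in\Omega:\;u|_A=v}h(u)^2\biggr)^{2/3}\Biggr)^{3/4}.
\end{equation}
This is the norm of a finite-dimensional space $\ell^{4/3}(\ell^2)$, and
\begin{equation}\label{between}
  \norm h_2\le\norm h_A\le\norm h_1.
\end{equation}
For $F:\bbD_n\to\bbR^\Omega$, we write $\norm F_{L^1(A)}:=\E\norm F_A$.

An \emph{$A$-fibre} is a subset of $\Omega$ obtained by fixing all digits
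outside $A$. It has $m:=2^{|A|}$ elements. Suppose that $g$ takes the values
$\pm1$ on an $A$-fibre and vanishes elsewhere. Then
\begin{align}
  \norm g_{A'}&=m^{1/2}\qquad\text{if } A'\cap A=\emptyset,\label{flat}\\
  |\innprod{g,h}|&\le m^{1/4}\norm h_A,\qquad h\in\bbR^\Omega.\label{spread}
\end{align}
Indeed, in \eqref{flat} only one term of the outer sum in \eqref{mixed} is
non-zero. In \eqref{spread}, the fibre contains one point for each $v$, and we
apply H\"older's inequality.

\section{Type and embeddings}\label{Stype}

A Banach space $B$ has \emph{type} $p\in(1,2]$ if there is a constant $M$ such
that
\[
  \E\Bignorm{\sum_k\eps_kx_k}\le M\Bigl(\sum_k\norm{x_k}^p\Bigr)^{1/p}
\]
for all finite sequences $(x_k)$ in $B$, where the $\eps_k$ are independent
uniform signs. The type is \emph{nontrivial} if this holds for some $p>1$, and
\emph{trivial} otherwise.

\begin{theorem}[Pisier \cite{Pisier}]\label{TPisier}
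A Banach space of trivial type contains, for every $N$ and every $\eps>0$, a
subspace that is $(1+\eps)$-isomorphic to $\ell^1_N$.
\end{theorem}

Recall also that $\ell^2$ embeds isometrically in $L^q$ for $1\le q<\infty$,
and that $L^{4/3}$ embeds isometrically in $L^1$; see e.g.\
\cite[Section 6.4]{AK}. Hence $(\bbR^\Omega,\norm\cdot_A)$ is isometric to a
subspace of $L^{4/3}$, and every finite $\ell^1$-sum of such spaces is
isometric to a subspace of $L^1$.

The following standard lemma is our only use of the assumption on $B$.

\begin{lemma}\label{Lemb}
Let $B$ have trivial type, and let $Y_1,Y_2,\dots$ be finite-dimensional
subspaces of $L^1$. Then there are linear maps $U_j:Y_j\to B$ such that
$\norm y\le\norm{U_jy}\le2\norm y$ for $y\in Y_j$, and
\begin{equation}\label{partial}
  \Bignorm{\sum_{j\le k}U_jy_j}\le2\Bignorm{\sum_{j\le l}U_jy_j},
  \qquad k\le l,\quad y_j\in Y_j.
\end{equation}
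\end{lemma}

\begin{proof}
Taking conditional expectations on fine finite partitions, we see that each
$Y_j$ embeds almost isometrically in $\ell^1_N$ for large $N$. A subspace of
finite codimension in $B$ has trivial type, so by Theorem~\ref{TPisier} it
contains a $2$-isomorphic copy of every $Y_j$.

Choose $\eta_k>0$ with $\prod_k(1+\eta_k)\le2$. Given $U_1,\dots,U_k$, take
finitely many $x_i^*\in B^*$ of norm 1 such that
$\norm x\le(1+\eta_k)\max_i|x_i^*(x)|$ for all $x\in\sum_{j\le k}U_jY_j$.
Choose $U_{k+1}$ with range in $\bigcap_i\ker x_i^*$. Then
$\norm x\le(1+\eta_k)\norm{x+U_{k+1}y}$ for all such $x$ and all
$y\in Y_{k+1}$, and \eqref{partial} follows by iteration.
\end{proof}

\section{A random projection}\label{Sproj}

Let $F$ be a function on $\bbD_n$ with values in $\bbR^\Omega$, where
$\Omega=\{0,1\}^t$. Let $\cF_i$ be the $\sigma$-field generated by
$r_1,\dots,r_i$, and put $F_i:=\E(F\mid\cF_i)$ and $\Delta_iF:=F_i-F_{i-1}$.
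For $\omega\in\bbD_n$, define a new function on $\bbD_n$ by
\begin{equation}\label{P}
  P_\omega F:=\sum_{i=1}^n r_i\,\omega_i\Delta_iF(\omega).
\end{equation}
If $F=\sum_ir_ih_i$ with $h_i\in\bbR^\Omega$, then
$\Delta_iF(\omega)=\omega_ih_i$, and thus $P_\omega F=F$. Hence each $P_\omega$
is a linear projection onto the space of such Rademacher sums.

The next lemma is a form of Burkholder's weak type inequality
\cite{Burkholder66,Burkholder81}. We give the usual stopping time proof, to
make clear that the constant is independent of $n$, $t$ and $A$.

\begin{lemma}\label{Lweak}
If $\omega$ is uniformly distributed on $\bbD_n$, then for every
$A\subseteq[t]$ and $\lambda>0$,
\begin{equation}\label{weak}
  \P\bigl(\norm{P_\omega F}_{L^1(A)}>\lambda\bigr)
  \le C\norm F_{L^1(A)}/\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=4/3$. For real-valued $G$ and any fixed signs $\eps_i$, we have
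$\E|\sum_i\eps_i\Delta_iG|^q\le C\E|G|^q$ by \cite{Burkholder66}. By Fubini's
theorem, the same inequality holds for $G$ with values in $L^q$, and thus for
$G$ with values in $(\bbR^\Omega,\norm\cdot_A)$. For fixed $\omega$, the
functions $\omega_ir_i$ are independent uniform signs. Jensen's inequality
therefore gives
\begin{equation}\label{strong}
  \E_\omega\norm{P_\omega G}_{L^1(A)}^q
  \le\E_\eps\E_\omega\Bignorm{\sum_i\eps_i\Delta_iG(\omega)}_A^q
  \le C\E\norm G_A^q.
\end{equation}

Let $M_i:=\E(\norm F_A\mid\cF_i)$, so $M_0=\norm F_{L^1(A)}$. We may assume
$\lambda>M_0$. Let $\sigma$ be the first $i\le n$ with $M_i>\lambda$, with
$\sigma=\infty$ if there is none. By Doob's inequality,
$\P(\sigma<\infty)\le M_0/\lambda$.

Put $G:=F_{\sigma\wedge n}$. Since $M_i\le2M_{i-1}$, we have
$\norm G_A\le M_{\sigma\wedge n}\le2\lambda$ and $\E\norm G_A\le M_0$. By
\eqref{strong} and Markov's inequality,
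\[
  \P\bigl(\norm{P_\omega G}_{L^1(A)}>\lambda\bigr)
  \le C\lambda^{-q}(2\lambda)^{q-1}M_0\le CM_0/\lambda.
\]
Finally, $G_i=F_{\sigma\wedge i}$, so $P_\omega G=P_\omega F$ whenever
$\sigma(\omega)=\infty$. This proves \eqref{weak}.
\end{proof}

\section{The construction}\label{Scon}

From now on, $B$ is a fixed Banach space of trivial type.

\subsection{The index sets}
For $j\ge0$, let $n_j=2^{k_j}$ be the least power of 2 with $n_j\ge(j+2)^3$.
Then $n_j\ge8$, $k_{j+1}\le n_j$, and
\begin{equation}\label{summable}
  \sum_j n_j^{-1/2}\log n_{j+1}<\infty.
\end{equation}
Let $\rho_0:=1$, let $t_0$ be a positive integer, and define for $j\ge1$
\begin{equation}\label{tj}
  \rho_j:=2^{-n_{j-1}}\rho_{j-1},\qquad t_j:=t_{j-1}+n_{j-1}-k_j.
\end{equation}
Thus $t_j\ge t_{j-1}$. Since $t_j-t_0$ is of order $j^4$ while $n_j=O(j^3)$, we
can fix $t_0$ so large that $t_j\ge96n_j$ for all $j\ge0$.

We can then choose, recursively for $j\ge1$, four pairwise disjoint sets
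\begin{equation}\label{A}
  A_{j,1},\dots,A_{j,4}\subseteq[t_{j-1}],\qquad |A_{j,l}|=12n_{j-1},
\end{equation}
which for $j\ge2$ are disjoint also from $A_{j-1,1},\dots,A_{j-1,4}$.

Let $\Omega_j:=\{0,1\}^{t_j}$, and let $\cP_j$ be the set of all subsets of
$[n_j]$. We identify $[n_j]$ with $\{0,1\}^{k_j}$ and $\cP_j$ with
$\{0,1\}^{n_j}$. For $j\ge1$, let $\Gamma_j$ be the set of binary strings of
length $t_j+k_j=t_{j-1}+n_{j-1}$. These lengths are strictly increasing, so the
sets $\Gamma_j$ are disjoint. Cutting a string after $t_j$ or after $t_{j-1}$
digits, we obtain two factorisations
\begin{equation}\label{Gamma}
  \Gamma_j=\Omega_j\times[n_j]=\Omega_{j-1}\times\cP_{j-1}.
\end{equation}
Thus, if $u\in\Omega_j$, $i\in[n_j]$ and $S\in\cP_j$, then $(u,i)\in\Gamma_j$
and $(u,S)\in\Gamma_{j+1}$.

\subsection{The norm}
Let $j\ge1$. For $a\in\bbR^{\Gamma_j}$ and $b\in\bbR^{\Gamma_{j+1}}$, define
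functions $\bbD_{n_j}\to\bbR^{\Omega_j}$ by
\begin{equation}\label{RW}
  R_ja:=\sum_{i\in[n_j]}r_i\,a(\cdot,i),\qquad
  W_jb:=\sum_{S\in\cP_j,\;|S|\ne1}w_S\,b(\cdot,S).
\end{equation}
Fix a permutation $\pi_j$ of $\cP_{j-1}$ consisting of a single cycle. Let
$\Pi_j$ be the operator on $\bbR^{\Gamma_j}$ given by
$\Pi_je_{(u,S)}:=e_{(u,\pi_jS)}$ for $u\in\Omega_{j-1}$ and $S\in\cP_{j-1}$,
and let
\begin{equation}\label{V}
  V_{j,1}:=I,\qquad V_{j,2}:=-I,\qquad V_{j,3}:=\Pi_j,\qquad V_{j,4}:=-\Pi_j.
\end{equation}

Let $X_{00}$ be the vector space of all sequences $x=(a_j,b_j)_{j\ge1}$ with
$a_j,b_j\in\bbR^{\Gamma_j}$ and only finitely many non-zero terms. For such
$x$, define
\begin{align}
  F_{j,l}(x)&:=R_j(a_j-V_{j,l}b_j)+W_jb_{j+1},\qquad l=1,\dots,4,\label{F}\\
  N_j(x)&:=\rho_j\sum_{l=1}^4\norm{F_{j,l}(x)}_{L^1(A_{j,l})}.\label{N}
\end{align}
Thus $N_j(x)=\norm{J_jx}_{Y_j}$, where $J_jx:=(\rho_jF_{j,l}(x))_{l=1}^4$ and
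$Y_j$ is the $\ell^1$-sum of the four spaces of functions
$\bbD_{n_j}\to\bbR^{\Omega_j}$ with the norms in \eqref{N}.

By Section~\ref{Stype}, each $Y_j$ is isometric to a finite-dimensional
subspace of $L^1$. Take $U_j:Y_j\to B$ as in Lemma~\ref{Lemb}, and define
\begin{equation}\label{norm}
  \norm x:=\Bignorm{\sum_jU_jJ_jx}_B,\qquad x\in X_{00}.
\end{equation}
By Lemma~\ref{Lemb},
\begin{equation}\label{sandwich}
  \tfrac14\max_jN_j(x)\le\norm x\le2\sum_jN_j(x).
\end{equation}
Since $W_jb_{j+1}$ is orthogonal to every $r_i$, we have
$\E(r_iF_{j,l}(x))=(a_j-V_{j,l}b_j)(\cdot,i)$, and hence
\begin{equation}\label{coeff}
  \bigl\|(a_j-V_{j,l}b_j)(\cdot,i)\bigr\|_{A_{j,l}}\le N_j(x)/\rho_j,
  \qquad i\in[n_j].
\end{equation}
Taking $l=1,2$ and using \eqref{between}, we obtain
\begin{equation}\label{coord}
  |a_j(\gamma)|,\ |b_j(\gamma)|\le N_j(x)/\rho_j,\qquad\gamma\in\Gamma_j.
\end{equation}
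In particular, \eqref{norm} is a norm.

\begin{definition}
$X$ is the completion of $X_{00}$ in the norm \eqref{norm}.
\end{definition}

Clearly, $X$ is separable and isometric to a subspace of $B$. By
\eqref{sandwich} and \eqref{coord}, the coordinates $a_j$, $b_j$ and the maps
$F_{j,l}$, $J_j$, $N_j$ extend continuously to $X$. The relations \eqref{F},
\eqref{N}, \eqref{coeff} and \eqref{coord} remain valid there, and so does
$N_j(x)\le4\norm x$.

Let $X_j$ be the finite-dimensional space of all $x\in X_{00}$ with $a_i=b_i=0$
for $i>j$, and let $d_j(x)$ be the distance from $x\in X$ to $X_j$. Then
$d_j(x)\le\norm x$, and $d_j\to0$ uniformly on compact subsets of $X$.

\section{The stochastic approximation property}\label{Ssap}

For $j\ge1$ and $\omega\in\bbD_{n_j}$, define $Q_{j,\omega}:X\to X_j$ as
follows. We keep $a_1,\dots,a_{j-1}$ and $b_1,\dots,b_j$, we replace $a_j$ by
the unique $a_j'$ with
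\begin{equation}\label{Q}
  R_ja_j'=R_ja_j+P_\omega W_jb_{j+1},
\end{equation}
and we replace $a_i$ and $b_i$ by 0 for $i>j$. This map is linear and depends
on finitely many coordinates, so it is bounded. It is a projection onto $X_j$.

If $j<k$, then $Q_{k,\omega'}$ changes none of the coordinates on which
$Q_{j,\omega}$ depends, and $X_j\subseteq X_k$. Hence
\begin{equation}\label{commute}
  Q_{j,\omega}Q_{k,\omega'}=Q_{k,\omega'}Q_{j,\omega}=Q_{j,\omega}.
\end{equation}

\begin{lemma}\label{LQ}
Let $\omega$ be uniformly distributed on $\bbD_{n_j}$. For every $x\in X$,
\begin{equation}\label{Qweak}
  \P\bigl(\norm{Q_{j,\omega}x-x}>\lambda\bigr)\le Cd_j(x)/\lambda,
  \qquad\lambda>0.
\end{equation}
Consequently, for $0<p<1$,
\begin{equation}\label{Qp}
  \E\norm{Q_{j,\omega}x-x}^p\le\frac{C}{1-p}\,d_j(x)^p.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=Q_{j,\omega}$. Since $P_\omega R_j=R_j$, it follows from \eqref{F} and
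\eqref{Q} that
\begin{equation}\label{FQ}
  F_{i,l}(Qx)=
  \begin{cases}
    F_{i,l}(x),&i<j,\\
    P_\omega F_{j,l}(x),&i=j,\\
    0,&i>j.
  \end{cases}
\end{equation}
Applying Lemma~\ref{Lweak} to each of the four terms in \eqref{N}, we find
\begin{equation}\label{NQ}
  \P\bigl(N_j(Qx)>\lambda\bigr)\le CN_j(x)/\lambda\le C\norm x/\lambda.
\end{equation}
Moreover, by \eqref{FQ} and \eqref{partial} (first for $x\in X_{00}$, and then
by continuity),
\[
  \norm{Qx}\le\Bignorm{\sum_{i<j}U_iJ_ix}+2N_j(Qx)\le2\norm x+2N_j(Qx).
\]
If $\lambda\ge6\norm x$, then $\norm{Qx-x}>\lambda$ thus implies
$N_j(Qx)>\lambda/4$. Hence
\[
  \P\bigl(\norm{Qx-x}>\lambda\bigr)\le C\norm x/\lambda,
\]
and this is trivial for $\lambda<6\norm x$. The vector $Qx-x$ is unchanged if
we subtract an element of $X_j$ from $x$, which gives \eqref{Qweak}.
Integrating the tail estimate yields \eqref{Qp}.
\end{proof}

\begin{theorem}\label{Tsap}
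$X$ has the stochastic approximation property, and it satisfies
Theorem~\ref{Tp}\ref{tp<}.
\end{theorem}

\begin{proof}
Let $\mu$ be a Radon probability measure on $X$. By \eqref{Qp} with $p=1/2$ and
dominated convergence,
\[
  \Ave_{\omega\in\bbD_{n_j}}
  \int\min\bigl(1,\norm{Q_{j,\omega}x-x}^{1/2}\bigr)\,d\mu
  \le\int\min\bigl(1,Cd_j(x)^{1/2}\bigr)\,d\mu\to0.
\]
Choose $\omega(j)$ such that the integral on the left is at most its average.
Then $Q_{j,\omega(j)}x\to x$ in $\mu$-measure, and a subsequence satisfies
\eqref{sap}.

If $0<p<1$ and $\int\norm x^p\,d\mu<\infty$, then $\int d_j(x)^p\,d\mu\to0$.
By \eqref{Qp}, we can in the same way choose $\omega(j)$ with
$\int\norm{Q_{j,\omega(j)}x-x}^p\,d\mu\to0$. The required relations between
these projections are \eqref{commute}.
\end{proof}

\begin{example}
For $B=\ell^1$, we may take the ranges of the $U_j$ disjointly supported. Then
$\sum_jN_j(x)\le\norm x\le2\sum_jN_j(x)$ on $X$, and \eqref{FQ} gives
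\[
  \norm{Q_{j,\omega}x-x}\le2N_j(Q_{j,\omega}x)+2\sum_{i\ge j}N_i(x).
\]
Let the $\omega(j)$ be independent and uniform. By \eqref{NQ} and the
Borel--Cantelli lemma, $Q_{j,\omega(j)}x\to x$ a.s., for each $x\in X$. Thus,
for any given $\mu$, almost every choice of $(\omega(j))_j$ yields \eqref{sap},
and no subsequence is needed.
\end{example}

\section{The approximation property}\label{Sap}

For $\gamma\in\Gamma_j$, let $\alpha_\gamma\in X$ be the vector with
$a_j=e_\gamma$ and all other coordinates 0, and let $\beta_\gamma$ be the
corresponding vector with $b_j=e_\gamma$. The biorthogonal functionals are
$\alpha_\gamma^*(x):=a_j(\gamma)$ and $\beta_\gamma^*(x):=b_j(\gamma)$.

We work in the algebraic tensor product $X^*\otimes X$, which is paired with
the operators on $X$ by $\innprod{\gf\otimes x,T}:=\gf(Tx)$. For $j\ge1$ and
$S\in\cP_{j-1}$, define the normalised traces
\begin{gather*}
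  \tau_j^\alpha(S):=\Ave_{u\in\Omega_{j-1}}\alpha^*_{(u,S)}\otimes\alpha_{(u,S)},
  \qquad
  \tau_j^\beta(S):=\Ave_{u\in\Omega_{j-1}}\beta^*_{(u,S)}\otimes\beta_{(u,S)},\\
  \tau_j:=\Ave_{\gamma\in\Gamma_j}\alpha_\gamma^*\otimes\alpha_\gamma
  =\Ave_{S\in\cP_{j-1}}\tau_j^\alpha(S).
\end{gather*}

We shall estimate the projective norm of $\tau_j-\tau_{j+1}$. For use in
Section~\ref{Sdual}, we also keep track of the functionals that appear. Let
\[
  \Phi_j:=\{\gf\in X^*:|\gf(x)|\le N_j(x)\text{ for all }x\in X\},
\]
and note that $\norm\gf\le4$ for $\gf\in\Phi_j$. For $v\in X^*\otimes X$, let
$\nu_j(v)\in[0,\infty]$ be the infimum of $\sum_kc_k$ over all finite
representations
\[
  v=\sum_kc_k\,\gf_k\otimes x_k,\qquad
  c_k>0,\quad\gf_k\in\Phi_j,\quad\norm{x_k}\le1.
\]
Then $\nu_j$ is a seminorm, except that it may be infinite.

\begin{lemma}\label{Llink1}
For $j\ge1$ and $S\in\cP_{j-1}$,
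\[
  \nu_j\bigl(\tau_j^\beta(S)-\tau_j\bigr)\le20\cdot2^{-n_{j-1}}.
\]
\end{lemma}

\begin{proof}
Let $n:=n_{j-1}$ and $m:=2^{12n}$. Fix $l\in\{1,\dots,4\}$, and write
$A=A_{j,l}$ and $V=V_{j,l}$. By \eqref{V}, $Ve_\gamma=\theta e_{\gamma'}$ with
$\theta:=(-1)^{l+1}$. Here $\gamma'=\gamma$ if $l\le2$, and
$(u,S)'=(u,\pi_jS)$ if $l\ge3$.

Let $L\subseteq\Gamma_j$ be an $A$-fibre. Since
$A\subseteq[t_{j-1}]\subseteq[t_j]$, the second component is constant on $L$ in
both factorisations \eqref{Gamma}. Moreover, $\Pi_j$ acts only on the digits
after the first $t_{j-1}$, so it maps $A$-fibres to $A$-fibres. For signs
$(\eps_\gamma)_{\gamma\in L}$, put
\[
  g:=\sum_{\gamma\in L}\eps_\gamma e_\gamma,\qquad
  x_g:=\sum_{\gamma\in L}\eps_\gamma(\theta\alpha_{\gamma'}+\beta_\gamma),\qquad
  \gf_g:=\sum_{\gamma\in L}\eps_\gamma(\theta\alpha^*_{\gamma'}-\beta^*_\gamma).
\]

The vector $x_g$ has $a_j=Vg$, $b_j=g$, and no other non-zero coordinates. Thus
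$F_{j,l}(x_g)=0$. For $l'\ne l$ we have $F_{j,l'}(x_g)=R_jVg-R_jV_{j,l'}g$.
Each of these two terms is a single Rademacher function times a vector of signs
on an $A$-fibre in $\Omega_j$. Since $A_{j,l'}\cap A=\emptyset$, \eqref{flat}
yields
\[
  N_j(x_g)\le6\rho_jm^{1/2}.
\]
If $j\ge2$, then $F_{j-1,l'}(x_g)=W_{j-1}g$ for every $l'$. This is either 0 or
a single Walsh function times a vector of signs on an $A$-fibre in
$\Omega_{j-1}$. Since $A_{j-1,l'}\cap A=\emptyset$, we obtain
$N_{j-1}(x_g)\le4\rho_{j-1}m^{1/2}$. All other $N_i(x_g)$ vanish, so by
\eqref{sandwich},
\begin{equation}\label{xg}
  \norm{x_g}\le20\rho_{j-1}m^{1/2}.
\end{equation}

Next, $\gf_g(x)=\innprod{Vg,a_j-Vb_j}$ for any $x\in X$, and $Vg$ is supported
on an $A$-fibre contained in $\Omega_j\times\{i\}$ for some $i$. By
\eqref{spread} and \eqref{coeff},
\begin{equation}\label{phig}
  |\gf_g(x)|\le m^{1/4}N_j(x)/\rho_j.
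\end{equation}
By \eqref{xg}, \eqref{phig} and \eqref{tj},
\[
  \nu_j\bigl(m^{-1}\gf_g\otimes x_g\bigr)\le20\cdot2^nm^{-1/4}=20\cdot2^{-2n}.
\]
We average first over the signs, and then over the $A$-fibres $L$ that
partition $\Omega_{j-1}\times\{S\}$. This shows that the tensor
\[
  \Ave_{\gamma\in\Omega_{j-1}\times\{S\}}
  \Bigl(\alpha^*_{\gamma'}\otimes\alpha_{\gamma'}
  -\beta^*_\gamma\otimes\beta_\gamma
  +\theta\bigl(\alpha^*_{\gamma'}\otimes\beta_\gamma
  -\beta^*_\gamma\otimes\alpha_{\gamma'}\bigr)\Bigr)
\]
has $\nu_j\le20\cdot2^{-2n}$. The terms containing $\theta$ cancel if we take
the mean of the cases $l=1,2$, or of the cases $l=3,4$. Hence, for every $S$,
\[
  \nu_j\bigl(\tau_j^\alpha(S)-\tau_j^\beta(S)\bigr)\le20\cdot2^{-2n},\qquad
  \nu_j\bigl(\tau_j^\alpha(\pi_jS)-\tau_j^\beta(S)\bigr)\le20\cdot2^{-2n}.
\]

Since $\pi_j$ is a single cycle, these estimates join all the tensors
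$\tau_j^\alpha(S)$ and $\tau_j^\beta(S)$ in one cycle of length $2^{n+1}$. Any
two of them are at most $2^n$ steps apart, so
$\nu_j(\tau_j^\beta(S)-\tau_j^\alpha(S'))\le20\cdot2^{-n}$ for all $S$ and
$S'$. It remains to average over $S'$.
\end{proof}

\begin{lemma}\label{Llink2}
For every $j\ge1$ there are real numbers $s_S$, indexed by the $S\in\cP_j$ with
$|S|\ne1$, such that $\sum_Ss_S=1$, $|s_S|\le2n_j^{-1/2}$, and
\[
  \nu_j\Bigl(\tau_j-\sum_Ss_S\,\tau_{j+1}^\beta(S)\Bigr)\le32n_j^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $n:=n_j$ and $Z:=r_1+\dots+r_n$. Define $\psi:\bbD_n\to[-1,1]$ by
$\psi:=\sign Z$, except that $\psi(1,\dots,1):=0$. By symmetry,
$\hat\psi(\{i\})=\kappa/n$ for every $i$, where $\kappa:=\E(\psi Z)$.
H\"older's inequality gives
$\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}\ge\sqrt{n/3}$. Since $n\ge8$, it follows
that
\begin{equation}\label{kappa}
  \kappa=\E|Z|-n2^{-n}\ge\tfrac12\sqrt n.
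\end{equation}
On the other hand, the sum of all $\hat\psi(S)$ is $\psi(1,\dots,1)=0$. Thus
the numbers $s_S:=-\hat\psi(S)/\kappa$, $|S|\ne1$, have sum 1, and
$|s_S|\le1/\kappa\le2n^{-1/2}$.

For $y\in\bbD_n$ and $u\in\Omega_j$, let
\begin{align*}
  x_{y,u}&:=\sum_{i=1}^ny_i\,\alpha_{(u,i)}
     +\sum_{|S|\ne1}w_S(y)\,\beta_{(u,S)},\\
  \gf_{y,u}&:=\sum_{i=1}^n\hat\psi(\{i\})\,y_i\,\alpha^*_{(u,i)}
     +\sum_{|S|\ne1}\hat\psi(S)\,w_S(y)\,\beta^*_{(u,S)}.
\end{align*}
The only non-zero coordinates of $x_{y,u}$ are $a_j$ and $b_{j+1}$. For every
$l$,
\[
  F_{j,l}(x_{y,u})=\sum_{S\in\cP_j}w_S(y)\,w_S\,e_u=2^n\mathbf 1_{\{y\}}\,e_u,
\]
and thus $N_j(x_{y,u})=4\rho_j$. Furthermore,
$F_{j+1,l}(x_{y,u})=-R_{j+1}V_{j+1,l}b_{j+1}$ and $\norm{b_{j+1}}_1\le2^n$.
Hence \eqref{between} and \eqref{tj} give
$N_{j+1}(x_{y,u})\le4\cdot2^n\rho_{j+1}=4\rho_j$. All other $N_i$ vanish at
$x_{y,u}$, so
\begin{equation}\label{xy}
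  \norm{x_{y,u}}\le16\rho_j.
\end{equation}

For any $x\in X$, let
$f:=R_ja_j+W_jb_{j+1}=\frac12\bigl(F_{j,1}(x)+F_{j,2}(x)\bigr)$. By Parseval's
identity, with $yz$ denoting the coordinatewise product,
\[
  \gf_{y,u}(x)=\Ave_{z\in\bbD_n}\psi(yz)\innprod{f(z),e_u}.
\]
Since $|\psi|\le1$, this yields $|\gf_{y,u}(x)|\le N_j(x)/\rho_j$. Together
with \eqref{xy}, we obtain $\nu_j(\gf_{y,u}\otimes x_{y,u})\le16$.

Finally, by the orthogonality of the Walsh functions,
\[
  \Ave_{y,u}\gf_{y,u}\otimes x_{y,u}
  =\kappa\tau_j+\sum_{|S|\ne1}\hat\psi(S)\,\tau_{j+1}^\beta(S).
\]
We divide by $\kappa$ and use \eqref{kappa}.
\end{proof}

The two lemmas combine as follows.

\begin{theorem}\label{Ttrace}
There are disjoint finite index sets $K_1,K_2,\dots$ and, for $k\in K_j$,
numbers $c_k>0$, functionals $\gf_k\in\Phi_j\cup\Phi_{j+1}$ and vectors
$x_k\in X$ with $\norm{x_k}\le1$, such that
\begin{equation}\label{ck}
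  \sum_{k\in K_j}c_k\le Cn_j^{-1/2},\qquad j\ge1,
\end{equation}
and, for every compact operator $T:X\to X$,
\begin{equation}\label{trace}
  \sum_kc_k\,\gf_k(x_k-Tx_k)=1.
\end{equation}
\end{theorem}

\begin{proof}
With $s_S$ as in Lemma~\ref{Llink2},
\[
  \tau_j-\tau_{j+1}
  =\Bigl(\tau_j-\sum_Ss_S\,\tau_{j+1}^\beta(S)\Bigr)
  +\sum_Ss_S\bigl(\tau_{j+1}^\beta(S)-\tau_{j+1}\bigr).
\]
The first term has $\nu_j\le32n_j^{-1/2}$. The last sum has fewer than
$2^{n_j}$ terms, so by Lemma~\ref{Llink1} it has $\nu_{j+1}\le40n_j^{-1/2}$.

For $\gamma\in\Gamma_j$, we have $N_j(\alpha_\gamma)=4\rho_j$ and
$N_i(\alpha_\gamma)=0$ for $i\ne j$. Hence, by \eqref{sandwich} and
\eqref{coord},
\begin{equation}\label{alpha}
  \norm{\alpha_\gamma}\le8\rho_j,\qquad\rho_j\alpha_\gamma^*\in\Phi_j.
\end{equation}
In particular, $\nu_1(\tau_1)\le8$. We can therefore choose $K_j$, $c_k$,
$\gf_k$ and $x_k$ satisfying \eqref{ck} such that
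$\sum_{k\in K_j}c_k\,\gf_k\otimes x_k$ equals $\tau_2$ for $j=1$ and
$\tau_{j+1}-\tau_j$ for $j\ge2$.

The series in \eqref{trace} converges absolutely by \eqref{summable}, and its
sum is
\[
  \lim_{j\to\infty}\innprod{\tau_j,I-T}=1-\lim_{j\to\infty}\innprod{\tau_j,T}.
\]
Let $K$ be the closure of $\{Tx:\norm x\le8\}$, which is compact. For $j\ge2$,
the seminorm $N_j$ vanishes on $X_{j-1}$, and thus $N_j\le4d_{j-1}$. By
\eqref{alpha},
\[
  |\innprod{\tau_j,T}|\le\sup_{x\in K}N_j(x)\le4\sup_{x\in K}d_{j-1}(x)\to0.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tmain} and \ref{Tp}]
The positive statements are Theorem~\ref{Tsap}. For the negative ones, note
that \eqref{trace} and $\norm{\gf_k}\le4$ imply
\begin{equation}\label{lower}
  \sum_kc_k\norm{Tx_k-x_k}\ge\tfrac14
\end{equation}
for every compact $T$. Since $\sum_kc_k<\infty$, normalising the measure
$\sum_kc_k\delta_{x_k}$ yields Theorem~\ref{Tp}\ref{tp1}.

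Choose positive numbers $\lambda_k\to\infty$ with
$\Lambda:=\sum_kc_k\lambda_k<\infty$. The set
$K:=\{x_k/\lambda_k\}_k\cup\{0\}$ is compact, and \eqref{lower} shows that
$\sup_{x\in K}\norm{Tx-x}\ge1/(4\Lambda)$ for every compact $T$. Hence $X$
fails the compact approximation property.
\end{proof}

Corollary~\ref{Ctype} follows from Theorems \ref{TFJPP} and~\ref{Tmain}, since
type is inherited by subspaces.

\section{The dual space}\label{Sdual}

The vectors and the functionals in Theorem~\ref{Ttrace} behave quite
differently. The functionals satisfy a type 2 inequality with a slowly growing
constant, and this can replace the type assumption in Theorem~\ref{TFJPP}.

\begin{lemma}\label{Ltype}
For any finitely many $\gf_k\in\Phi_j$ and $\lambda_k\in\bbR$,
\[
  \E\Bignorm{\sum_k\eps_k\lambda_k\gf_k}
  \le Cn_j^{1/2}\Bigl(\sum_k\lambda_k^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\gf_k=J_j^*h_k$ with $\norm{h_k}_{Y_j^*}\le1$.
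Since $\norm{J_j}\le4$, it suffices to estimate $h:=\sum_k\eps_k\lambda_kh_k$.

The space $Y_j^*$ is isometric to an $\ell^\infty$-sum of $2^p$ spaces
$\ell^4(\ell^2)$, where $p:=n_j+2$. Each summand embeds isometrically in $L^4$,
and thus has type 2 with an absolute constant. By Kahane's inequality, the
$L^p$-norm of a vector-valued Rademacher sum is at most $C\sqrt p$ times its
$L^1$-norm; see e.g.\ \cite[Chapter 4]{LedouxT}. Hence each component $h^{(i)}$
of $h$ satisfies
$(\E\norm{h^{(i)}}^p)^{1/p}\le C\sqrt p\,(\sum_k\lambda_k^2)^{1/2}$, and
\[
  \E\max_i\norm{h^{(i)}}
  \le\Bigl(\sum_{i=1}^{2^p}\E\norm{h^{(i)}}^p\Bigr)^{1/p}
  \le2C\sqrt p\,\Bigl(\sum_k\lambda_k^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

The use of random signs and type to pass from estimates in probability to
estimates in mean goes back to Nikishin \cite{Nikishin}. Here it takes the form
of a random series with heavy-tailed coefficients.

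\begin{proof}[Proof of Theorem \ref{Tdual}]
Take $B=\bigl(\bigoplus_N\ell^1_N\bigr)_{\ell^2}$, which is reflexive and has
trivial type. Then $X$ and $X^*$ are separable and reflexive, and $X$ has the
stochastic approximation property by Theorem~\ref{Tsap}.

Let $c_k$, $\gf_k$ and $x_k$ be as in Theorem~\ref{Ttrace}. Let $\eps_k$ be
uniform signs and let $\zeta_k$ be uniform on $(0,1)$, all independent, and put
$\xi_k:=\eps_kc_k/\zeta_k$. We claim that
\begin{equation}\label{Xi}
  \Xi:=\sum_{j=1}^\infty\sum_{k\in K_j}\xi_k\gf_k
\end{equation}
converges a.s.\ in $X^*$. For $0<\eta<1$, direct integration gives
$\P(|\xi_k|>1)\le c_k$ and
\[
  \E\bigl(|\xi_k|;\,\eta<|\xi_k|\le1\bigr)\le c_k\log(1/\eta),\qquad
  \E\bigl(\xi_k^2;\,|\xi_k|\le\eta\bigr)\le c_k\eta.
\]
For $k\in K_j$ we take $\eta=n_{j+1}^{-2}$, and split the terms into three
classes.
\begin{enumerate}
\item By the Borel--Cantelli lemma, a.s.\ only finitely many terms in
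\eqref{Xi} have $|\xi_k|>1$.
\item By \eqref{ck}, the sum of the terms in $K_j$ with $\eta<|\xi_k|\le1$ has
expected norm at most $Cn_j^{-1/2}\log n_{j+1}$.
\item For the terms in $K_j$ with $|\xi_k|\le\eta$, we condition on
$(\zeta_k)_k$ and apply Lemma~\ref{Ltype} separately to $\Phi_j$ and
$\Phi_{j+1}$. By Jensen's inequality, their sum has expected norm at most
$Cn_{j+1}^{1/2}\bigl(\eta\sum_{k\in K_j}c_k\bigr)^{1/2}\le Cn_{j+1}^{-1/2}$.
\end{enumerate}
The bounds are summable over $j$ by \eqref{summable}, which proves the claim.
Since $X^*$ is separable, the distribution $\mu$ of $\Xi$ is a Radon measure.

By reflexivity, every finite rank operator on $X^*$ equals $T^*$ for a finite
rank operator $T$ on $X$. Let $z_k:=\gf_k-T^*\gf_k$. By \eqref{trace},
$\sum_kc_k\norm{z_k}\ge1$. The events $\{\norm{\xi_kz_k}\ge1\}$ are
independent and depend only on $(\zeta_k)_k$. Their probabilities are
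$\min(1,c_k\norm{z_k})$, with sum at least 1. Hence, with probability at least
$1-e^{-1}$, one of them occurs.

Condition on $(\zeta_k)_k$, and suppose that $\norm{\xi_kz_k}\ge1$ for some
$k$. Changing the sign $\eps_k$ preserves the conditional distribution of
$\Xi-T^*\Xi$, and moves this vector a distance at least 2. Thus
$\norm{\Xi-T^*\Xi}\ge1$ with conditional probability at least $1/2$.
Consequently,
\[
  \mu\bigl\{x^*:\norm{x^*-T^*x^*}\ge1\bigr\}\ge\tfrac12(1-e^{-1})
\]
for every finite rank operator $T^*$ on $X^*$, which rules out \eqref{sap}.
\end{proof}

\begin{remark}
We do not know whether a reflexive space $X$ must have the approximation
property when both $X$ and $X^*$ have the stochastic approximation property.
Nor do we know whether the two properties coincide for Banach lattices.
\end{remark}

\end{document}
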